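# A short proof of the Barbieri–Citti regularity theorem for minimal intrinsic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri and Citti proved that, in a three-dimensional sub-Riemannian structure of step two, all horizontal derivatives of a vanishing viscosity minimal intrinsic graph are locally Hölder continuous with every exponent $\alpha<1$. We give a short, self-contained proof, which also yields $\alpha=1$. One integration by parts shows that the second horizontal derivative of the approximating solutions is $O(\varepsilon)$ in $L^2$. Taylor's formula along their horizontal curves then gives the theorem.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be open, and let $\sigma_1,\sigma_2:\Omega\times\mathbb R\to\mathbb R^2$ be smooth maps with

$$\det(\sigma_1,\sigma_2)\neq0 . \tag{1}$$

In [1], the horizontal distribution is spanned by two vector fields $X_1$ and $X_3=\partial_{x_3}$. The map $\sigma_1$ consists of the first two components of $X_1$, one has $\sigma_2=\partial_{x_3}\sigma_1$, and (1) is the step-two condition. We use only smoothness and (1), and only near the graph of the solution.

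For a locally Lipschitz function $w$ on $\Omega$, define the vector fields

$$X_w=\sigma_1(x,w(x))\cdot\nabla,\qquad Y_w=\sigma_2(x,w(x))\cdot\nabla .$$

The minimal graph equation of [1] is the case $\varepsilon=0$ of

$$X_w\Big(\frac{X_ww}{W}\Big)+\varepsilon^2\,Y_w\Big(\frac{Y_ww}{W}\Big)=0,
\qquad W=\sqrt{1+(X_ww)^2+\varepsilon^2(Y_ww)^2}. \tag{2}$$

**Definition** ([1, Definition 1.1]). A Lipschitz function $u$ on $\Omega$ is a *vanishing viscosity solution* if it is the locally uniform limit of smooth, uniformly Lipschitz functions $u_n$ that solve (2) with $\varepsilon=\varepsilon_n$, where $\varepsilon_n>0$ and $\varepsilon_n\to0$.

The field $X_u$ is locally Lipschitz, so for each $x\in\Omega$ it has a unique maximal integral curve $\gamma$ with $\gamma(0)=x$. We write $X_uf(x)=(f\circ\gamma)'(0)$ whenever this derivative exists. If $f$ is locally Lipschitz, this equals $\sigma_1(x,u(x))\cdot\nabla f(x)$ at every point of differentiability of $f$, so it agrees almost everywhere with the weak derivative. The theorem below therefore holds in both the pointwise and the weak sense.

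**Theorem.** *Let $u$ be a vanishing viscosity solution.*

**(a)** *The derivative $X_uu$ exists everywhere and is locally Lipschitz for the Euclidean distance, and $X_u^ku\equiv0$ for all $k\ge2$. In particular,*

$$X_u^ku\in C^{0,\alpha}_{\rm loc}(\Omega)\qquad\text{for all }k\ge1\text{ and }0<\alpha\le1 .$$

**(b)** *The integral curves $\gamma$ of $X_u$ foliate $\Omega$. Each is of class $C^\infty$ and satisfies $\frac{d^2}{dt^2}u(\gamma(t))=0$.*

This contains the main theorem of [1] (Theorem 1.2) and its foliation corollary (Corollary 1.3), with no additional hypothesis.

### Previous results

Capogna, Citti and Manfredini [2] proved the result for $\alpha<1$ in the Heisenberg group, and Barbieri and Citti [1] proved it for general structures. Both proofs establish Sobolev estimates of all orders for (2), uniformly in $\varepsilon$. They use Moser iteration, a lifting and freezing of the vector fields, uniform bounds for fundamental solutions, and a bootstrap based on interpolation inequalities.

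A second line of work starts from weak solutions of the limiting equation.

* Cheng, Hwang and Yang [3] proved $C^2$ regularity of the horizontal curves of $C^1$ solutions in the Heisenberg group, away from characteristic points. Galli and Ritoré [5] extended this to three-dimensional contact manifolds.
* Galli [4] treated Lipschitz graphs in contact manifolds that are also intrinsically regular, so that continuity of the horizontal gradient is a hypothesis.
* Nicolussi and Serra Cassano [7, Theorem 1.2] proved that, for a Lipschitz stationary graph in the Heisenberg group, $X_uu$ is locally Lipschitz and constant along the integral curves of $X_u$. Giovannardi and Ritoré [6] obtained the sub-Finsler analogue.

The argument of [6, 7] is the simplest earlier proof of a result of this kind that I know. It constructs bi-Lipschitz Lagrangian coordinates and transforms the weak equation into them. To obtain the theorem of [1] in that way, one would have to extend it to general structures. One would also have to prove that a vanishing viscosity solution is a weak solution. This needs an argument, because the equation is nonlinear in $\nabla u_n$, which a priori converges only weakly.

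### What is new

The contribution is a direct proof from the single estimate $\|X_{u_n}^2u_n\|_{L^2_{\rm loc}}\le C\varepsilon_n$. It uses no elliptic or subelliptic regularity theory, no Sobolev embedding and no iteration. It also needs neither a weak formulation of the limiting equation nor a nonsmooth change of variables. The proof gives the endpoint $\alpha=1$ for every structure considered in [1]; in the Heisenberg group this endpoint was known from [7].

Some ingredients have precedents. Controlling second derivatives in a planar elliptic equation by a Jacobian determinant is a classical device of S. Bernstein. Related uniform $L^2$ bounds appear in [1, Theorem 5.3] and [2, Section 2], where they begin the bootstrap. Deducing that the slope is Lipschitz from the fact that $u$ is affine on each leaf follows [6, 7]. No result of these papers is used below.

## 2. One integration by parts

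**Lemma.** *Let $w$ be a smooth solution of (2) with $0<\varepsilon\le1$. Let $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, and suppose that $|w|+|\nabla w|\le M$ on $\operatorname{supp}\varphi$. Then*

$$\|\varphi\,X_w^2w\|_{L^2}\le C\varepsilon ,$$

*where $C$ depends only on $\sigma_1,\sigma_2,M$ and $\varphi$.*

**Proof.** All pointwise bounds below are on $\operatorname{supp}\varphi$, and $C$ denotes constants with the stated dependence.

Write $X=X_w=b\cdot\nabla$ and $Y=Y_w=c\cdot\nabla$. The coefficients $b,c$ and their first derivatives are bounded by $C$. Put

$$J=\det(b,c),\qquad h=XYw-YXw=(Xc-Yb)\cdot\nabla w .$$

Then $J$, $\nabla J$ and $h$ are bounded by $C$. By (1) and compactness, so is $1/J$. For smooth $f,g$, linear algebra gives

$$Xf\,Yg-Yf\,Xg=J\det(\nabla f,\nabla g),\qquad |\nabla f|\le C(|Xf|+|Yf|). \tag{3}$$

Set

$$P=(P_1,P_2)=(Xw,\varepsilon Yw),\qquad Q=(Q_1,Q_2)=F(P),\qquad F(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}} .$$

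Equation (2) and the definition of $h$ become

$$XQ_1=-\varepsilon\,YQ_2,\qquad XP_2=\varepsilon\,(YP_1+h). \tag{4}$$

The definition of $Q$ gives the first of the following bounds, and (3) and (4) give the second:

$$|Q_2|\le C\varepsilon,\qquad \varepsilon|\nabla P_1|\le C(|XP|+\varepsilon). \tag{5}$$

The matrix $DF(\xi)$ is symmetric, with eigenvalues $(1+|\xi|^2)^{-1/2}$ and $(1+|\xi|^2)^{-3/2}$. Since $|P|\le C$ and $XQ=DF(P)\,XP$, we have

$$|XQ|\le|XP|,\qquad |XP|^2\le C\,XQ\cdot XP. \tag{6}$$

By (4) and (3),

$$\begin{aligned}
XQ\cdot XP&=-\varepsilon\,YQ_2\,XP_1+\varepsilon\,XQ_2\,(YP_1+h)\\
&=\varepsilon J\det(\nabla Q_2,\nabla P_1)+\varepsilon h\,XQ_2 .
\end{aligned}$$

Multiply by $\varphi^2$ and integrate. Since $\det(\nabla f,\nabla g)=\partial_1(f\,\partial_2g)-\partial_2(f\,\partial_1g)$, integration by parts gives

$$\int\varphi^2\,XQ\cdot XP=-\varepsilon\int Q_2\det\big(\nabla(\varphi^2J),\nabla P_1\big)+\varepsilon\int\varphi^2h\,XQ_2 .$$

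Now use (5), (6), the bound $|\nabla(\varphi^2J)|\le C\varphi$, and the Cauchy–Schwarz inequality:

$$\|\varphi\,XP\|_{L^2}^2\le C\varepsilon\int\varphi\,(|XP|+\varepsilon)\le C\varepsilon\,\|\varphi\,XP\|_{L^2}+C\varepsilon^2 .$$

Hence $\|\varphi\,XP\|_{L^2}\le C\varepsilon$. The first component of $XP$ is $X^2w$. ∎

## 3. Proof of the theorem

Write $X_n=X_{u_n}=b_n\cdot\nabla$ and $X_u=b\cdot\nabla$. We may assume $\varepsilon_n\le1$. Fix concentric open discs $B=B_r(x_0)$ and $B'=B_{2r}(x_0)$ with $\overline{B'}\subset\Omega$. From now on, constants are independent of $n$. The Lemma, with $\varphi=1$ on $B'$, gives

$$\|X_n^2u_n\|_{L^2(B')}\le C\varepsilon_n . \tag{7}$$

**Step 1: the flows.** On $B'$, the fields $b_n$ and $b$ are bounded by some $L>0$ and are $L$-Lipschitz, and $b_n\to b$ uniformly. Their flows $\Phi^n_t$ and $\Phi_t$ therefore map $B$ into $B'$ for $|t|\le T:=r/L$. Gronwall's inequality gives, for $x,y\in B$,

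$$|\Phi_t(x)-\Phi_t(y)|\le e^{LT}|x-y|,\qquad |\Phi_t^n(x)-\Phi_t(x)|\le Te^{LT}\sup_{B'}|b_n-b| . \tag{8}$$

Each $\Phi^n_t$ is a smooth diffeomorphism of $B$ onto its image. By Liouville's formula,

$$\det D\Phi^n_t=\exp\int_0^t(\operatorname{div}b_n)\circ\Phi^n_s\,ds\ \ge\ e^{-2LT}.$$

A change of variables and (7) now give

$$\|(X_n^2u_n)\circ\Phi^n_t\|_{L^2(B)}\le C\varepsilon_n\qquad(|t|\le T). \tag{9}$$

**Step 2: Taylor's formula.** Fix $t$ with $0<|t|\le T$. Taylor's formula along the flow of $X_n$ reads

$$\frac{u_n\circ\Phi^n_t-u_n}{t}-X_nu_n=t\int_0^1(1-s)\,(X_n^2u_n)\circ\Phi^n_{st}\,ds .$$

By (9) and Minkowski's inequality, the right side tends to $0$ in $L^2(B)$. By (8) and the uniform convergence of $u_n$, the quotient on the left converges uniformly on $B$ to

$$g_t:=\frac{u\circ\Phi_t-u}{t}.$$

Thus $X_nu_n\to g_t$ in $L^2(B)$.

The sequence $X_nu_n$ does not depend on $t$, so any two of the functions $g_t$ agree almost everywhere. Each $g_t$ is Lipschitz on $B$ by (8), so they agree everywhere. Calling this common Lipschitz function $g$, we obtain

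$$u(\Phi_t(x))=u(x)+t\,g(x)\qquad\text{for all }x\in B,\ |t|\le T. \tag{10}$$

**Step 3: conclusion.** By (10), $X_uu$ exists at every point of $B$ and equals $g$. Since $x_0$ was arbitrary, $X_uu$ is locally Lipschitz on $\Omega$.

Let $\gamma$ be any integral curve of $X_u$. By (10), $u\circ\gamma$ is locally affine, hence affine. So $(X_uu)\circ\gamma=(u\circ\gamma)'$ is constant. Therefore $X_u^2u\equiv0$, and all higher derivatives along $X_u$ vanish too. This proves (a) and the equation in (b).

Writing $u(\gamma(t))=a_0+a_1t$, we see that $\gamma$ solves the smooth equation $\gamma'=\sigma_1(\gamma,a_0+a_1t)$. Hence $\gamma$ is $C^\infty$.

Finally, the integral curves foliate $\Omega$ because $b$ is locally Lipschitz and, by (1), nowhere zero. Explicitly, take a unit vector $e\perp b(x_0)$. Near $x_0$, the function $x\mapsto x\cdot b(x_0)$ is strictly increasing along integral curves. Together with uniqueness of these curves, this makes the continuous map $(t,s)\mapsto\Phi_t(x_0+se)$ injective near $(0,0)$. By invariance of domain, it is a foliation chart. This proves (b). ∎

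## 4. Convergence of the approximations

The proof also recovers the convergence statement of [1, Proposition 6.2]:

$$(X_{u_n}u_n,\ \varepsilon_nY_{u_n}u_n)\rightharpoonup(X_uu,\,0)\qquad\text{weakly in }W^{1,2}_{\rm loc}(\Omega).$$

Convergence in $L^2_{\rm loc}$ follows from Step 2 and the uniform Lipschitz bound. It therefore suffices to bound $\|\varphi\nabla P\|_{L^2}$, in the notation of the Lemma.

We proved that $\|\varphi XP\|_{L^2}\le C\varepsilon$. By (4) and (6), $\varphi YP_1$ and $\varphi YQ_2$ are then bounded in $L^2$. Moreover,

$$YQ_2=\partial_1F_2(P)\,YP_1+\partial_2F_2(P)\,YP_2,$$

where $|\partial_1F_2(P)|\le1$ and $\partial_2F_2(P)\ge1/C$. Hence $\varphi YP_2$ is bounded in $L^2$ as well, and (3) gives the required bound.

The uniform higher-order estimates for $u_n$ in [1, Theorem 5.1], which serve there as the route to the main theorem, are neither needed nor reproved here.
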